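\documentclass[11pt,a4paper]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper, total={6.4in, 9in}]{geometry}
\usepackage{tikz}
\usetikzlibrary{calc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\rr}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\T}{{\sf T}}
\DeclareMathOperator{\diam}{diam}

\title{A short proof that planar domains have fat inscribed triangles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Violo proved that every non-empty bounded open set in the plane has an inscribed triangle with all angles larger than $0.3$ degrees and with area at least $10^{-5}$ times the square of the inradius.

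We give a short, self-contained proof, in which the triangle is found next to a parallelogram of maximal height. The argument also improves the two constants, to $2$ degrees and $1/6$.
\end{abstract}

\section{Introduction}

This note concerns the shape of the triangles that can be inscribed in an open set $\Omega\subset\rr^2$. A closed triangle $\T$ is called \emph{inscribed} in $\Omega$ if its three vertices lie on $\partial\Omega$ and all its other points lie in $\Omega$. We write $\alpha(\T)$ for the smallest angle of $\T$, $A(\T)$ for its area, and $r(\Omega)$ for the supremum of the radii of the discs contained in $\Omega$.

Bruckner \cite{bruckner} showed that every non-empty bounded open set has a non-degenerate inscribed triangle. Prescribing its shape is another matter. Every Jordan curve passes through the vertices of an equilateral triangle \cite{meyerson}, but that triangle may leave the region bounded by the curve. In fact Violo \cite[Theorem 1.4]{violo} found a hexagon all of whose inscribed triangles have $\alpha(\T)\le\arctan\sqrt2$. The main theorem of the same paper \cite[Theorem 1.6]{violo} goes in the opposite direction: every non-empty bounded open set has an inscribed triangle with
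\begin{equation}\label{eq:violo}
\alpha(\T)\ge\frac14\arcsin\Big(\frac1{45}\Big)\approx 0.32^\circ
\qquad\text{and}\qquad A(\T)\ge10^{-5}\,r(\Omega)^2 .
\end{equation}
We give a new proof of \eqref{eq:violo}, with better constants.

\begin{theorem}\label{thm:main}
Every non-empty bounded open set $\Omega\subset\rr^2$ has an inscribed triangle $\T$ such that
\[
\alpha(\T)>\frac{\pi}{90}=2^\circ\qquad\text{and}\qquad A(\T)>\frac{r(\Omega)^2}{6}.
\]
\end{theorem}

To our knowledge, the only earlier proof of \eqref{eq:violo} is the one in \cite[Sections 4--5]{violo}. It starts from a largest disc, passes to a long rectangle, and widens the rectangle repeatedly until a fat triangle appears. Each round involves a case analysis with auxiliary rectangles, and the triangle is extracted by a lemma on chords of upper semicontinuous functions.

We keep two ideas from that proof. The first is to look for the triangle near a long rectangle. The second is that the critical configuration has its obstacles near two opposite corners, and that tilting the rectangle then gains width. In \cite{violo} the tilt is a rotation, which may shorten the rectangle, so gains and losses must be tracked throughout the iteration. Here the tilt is a \emph{shear}, which costs no horizontal length. One maximization then replaces the iteration, and the chord lemma is not needed. Unlike \cite{violo}, we argue by compactness and do not describe an algorithm.

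Two standard devices also enter. Maximal rectangles are commonly studied through the contacts that prevent them from moving (see e.g.\ \cite{choi}). And in a finite three-coloured point set in general position, a triangle of least area with one vertex of each colour contains no further point of the set (see e.g.\ the introduction of \cite{rainbow}). Lemma \ref{lem:corners} is a version of this fact for compact sets.

Following \cite{violo}, let $\Theta$ be the infimum, over all non-empty bounded open sets $\Omega$, of the supremum of $\alpha(\T)$ over the triangles inscribed in $\Omega$. Theorem \ref{thm:main} and Violo's hexagon give the following bounds. The exact value of $\Theta$ remains open.

\begin{cor}
We have $\pi/90\le\Theta\le\arctan\sqrt2$.
\end{cor}

Section \ref{sec:pre} introduces the parallelograms we work with. Theorem \ref{thm:main} is proved in Section \ref{sec:main}, using one elementary lemma whose proof is in Section \ref{sec:lemma}.

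\section{Preliminaries and notations}\label{sec:pre}

For $m\in\rr$ and $h>0$ we consider the open parallelogram of \emph{slope} $m$ and \emph{height} $h$,
\[
P(m,h):=\{(x,y)\ :\ 0<x<3,\quad 0<y-mx<h\}.
\]
A reflection in a horizontal or vertical line sends $P(m,h)$ to a translate of $P(-m,h)$.

\begin{definition}[Tight parallelogram]
We say that $P(m,h)$ is \emph{tight} in an open set $\Omega$ if $P(m,h)\subset\Omega$ and $\Omega$ contains no translate of $P(m+t,h+\eps)$ with $\eps>0$ and $|t|\le\eps$.
\end{definition}

Suppose that the vertices of a sequence of open parallelograms contained in $\Omega$ converge to those of a non-degenerate open parallelogram $P$. Then $P\subset\Omega$, because each point of $P$ belongs to all but finitely many terms of the sequence. This is what we use when we choose an extremal parallelogram \emph{by compactness}.

Finally, if $a,b$ are the lengths of the sides enclosing the smallest angle of a non-degenerate triangle $\T$, then $2A(\T)=ab\sin\alpha(\T)$. Hence
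\begin{equation}\label{eq:angle}
\alpha(\T)\ge\sin\alpha(\T)\ge\frac{2A(\T)}{\diam(\T)^2}.
\end{equation}

\section{Existence of fat inscribed triangles}\label{sec:main}

By \eqref{eq:angle}, it is enough to find an inscribed triangle with large area and controlled diameter. We first find a tight parallelogram of controlled shape, and shear it into a rectangle. We then show that this rectangle, once prolonged, meets obstacles at one end, at the top and at the bottom, in positions that span a large triangle. These two steps are the following propositions.

\begin{prop}[Existence of a tight parallelogram]\label{prop:tight}
Let $\Omega\subset\rr^2$ be non-empty, bounded and open. After a suitable similarity is applied to $\Omega$, we have $r(\Omega)^2\le5/2$, and some $P(m,h)$ with
\begin{equation}\label{eq:shape}
1+|m|\le h\le1+\sqrt5-|m|
\end{equation}
is tight in $\Omega$.
\end{prop}

\begin{prop}[Tight rectangle implies large triangle]\label{prop:triangle}
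Let $P(0,h)$ be tight in a bounded open set $U$, and let $0<\delta<1/2$. Then $U$ has an inscribed triangle of area at least $(1-2\delta)^3h/2$ which lies in an axis-parallel rectangle of width $4+\delta$ and height $(1+\delta)h$.
\end{prop}

Let us first see how the theorem follows.

\begin{proof}[Proof of Theorem \ref{thm:main}]
The statement is invariant under similarities, so we may take $\Omega$, $m$, $h$ as in Proposition \ref{prop:tight}. The shear $(x,y)\mapsto(x,y-mx)$ preserves areas and inscribed triangles, and it maps $\Omega$ to a set $U$ in which $P(0,h)$ is tight. Apply Proposition \ref{prop:triangle} and undo the shear. For every $\delta\in(0,1/2)$ we obtain a triangle $\T$ inscribed in $\Omega$ with
\[
A(\T)\ge(1-2\delta)^3\,\frac h2,\qquad \diam(\T)^2\le(1+\delta)^2\big(16+(h+4|m|)^2\big).
\]
By \eqref{eq:shape}, the point $(h,|m|)$ lies in the triangle with vertices $(1,0)$, $(1+\sqrt5,0)$ and $(1+\frac{\sqrt5}2,\frac{\sqrt5}2)$. At these vertices the convex function $(h,\mu)\mapsto16+(h+4\mu)^2-\frac{57}2h$ takes the values $-\frac{23}{2}$, $-\frac{13+53\sqrt5}{2}$ and $\frac{79-37\sqrt5}{4}$, which are all negative. Thus $16+(h+4|m|)^2\le\frac{57}2h$. Using \eqref{eq:angle} and $h\ge1\ge\frac25r(\Omega)^2$, we get
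\[
\alpha(\T)\ge\frac{(1-2\delta)^3}{(1+\delta)^2}\cdot\frac2{57},\qquad
A(\T)\ge(1-2\delta)^3\,\frac{r(\Omega)^2}5 .
\]
Since $2/57>\pi/90$, any sufficiently small $\delta$ gives the result.
\end{proof}

We turn to the two propositions.

\begin{proof}[Proof of Proposition \ref{prop:tight}]
By compactness, there is a largest $s$ such that $\Omega$ contains an open rectangle with sides $3s$ and $s$, in any orientation. After a similarity, $s=1$ and this rectangle is $P(0,1)$. Then
\begin{equation}\label{eq:norect}
\text{$\Omega$ contains no open rectangle with one side $>3$ and the other $>1$.}
\end{equation}
In particular $\Omega$ contains no disc of diameter larger than $\sqrt{10}$, that is, $r(\Omega)^2\le5/2$.

Call a pair $(m,h)$ \emph{admissible} if $h\ge1+|m|$ and $\Omega$ contains a translate of $P(m,h)$. The pair $(0,1)$ is admissible. We claim that every admissible pair satisfies $h+|m|\le1+\sqrt5$. By symmetry, assume $m\ge0$. Since $h\ge1+m$, the parallelogram $P(m,h)$ contains the unit square $(0,1)\times(m,m+1)$ and its translate by the vector
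\[
v=(2,\,h+m-1).
\]
If $h+m>1+\sqrt5$, then $|v|>3$ and $v$ is parallel to neither axis. The chord of the first square through its centre and perpendicular to $v$ therefore has length greater than $1$. This chord and its translate by $v$ span a rectangle, which lies in $P(m,h)$ by convexity. This contradicts \eqref{eq:norect} and proves the claim.

The admissible pairs are thus bounded, and by compactness there is one, $(m,h)$, with $h$ maximal. It satisfies \eqref{eq:shape}, and after a translation $P(m,h)\subset\Omega$. If $\eps>0$ and $|t|\le\eps$, then $h+\eps\ge1+|m+t|$. By the maximality of $h$, no translate of $P(m+t,h+\eps)$ can lie in $\Omega$. Hence $P(m,h)$ is tight.
\end{proof}

For the second proposition we need a lemma which produces an inscribed triangle from a triangle whose obstacles are confined to its corners. Its proof is in Section \ref{sec:lemma}.

\begin{lemma}[Obstacles in three corners]\label{lem:corners}
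Let $U\subset\rr^2$ be open, let $\Delta$ be a non-degenerate closed triangle with vertices outside $U$, and let $0<\delta<1/2$. Suppose that every point of $\Delta\setminus U$ has a barycentric coordinate, with respect to $\Delta$, that is at least $1-\delta$. Then $\Delta$ contains a triangle $\T$ inscribed in $U$ with $A(\T)\ge(1-2\delta)^3A(\Delta)$.
\end{lemma}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=1.35]
  \draw (0,0) rectangle (3,1.2);
  \draw[line width=2pt] (0,1.2)--(1,1.2);
  \draw[line width=2pt] (2,0)--(3,0);
  \draw[dashed] (0,-0.4)--(3,0.2)--(3,1.6)--(0,1.0)--cycle;
  \node[above] at (1,1.22) {\small $x=1$};
  \node[below] at (2,-0.04) {\small $x=2$};
  \begin{scope}[xshift=4.6cm]
    \draw (4,1.2)--(0,1.2)--(0,0)--(4,0);
    \draw[dotted] (1,0)--(1,1.2);
    \coordinate (z) at (-0.08,0.55);
    \coordinate (p) at (3.2,1.25);
    \coordinate (q) at (2.1,-0.05);
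    \fill[gray!55] (z)--($(z)!0.16!(p)$)--($(z)!0.16!(q)$)--cycle;
    \fill[gray!55] (p)--($(p)!0.16!(z)$)--($(p)!0.16!(q)$)--cycle;
    \fill[gray!55] (q)--($(q)!0.16!(p)$)--($(q)!0.16!(z)$)--cycle;
    \draw (z)--(p)--(q)--cycle;
    \node[left] at (z) {\small $z$};
    \node[above] at (p) {\small $p$};
    \node[below] at (q) {\small $q$};
    \node[above] at (1,1.22) {\small $x=1$};
    \node at (1.85,0.55) {\small $\Delta$};
  \end{scope}
\end{tikzpicture}
\caption{Left (Step 1): obstacles along the thick segments leave room for a higher parallelogram. Right (Step 2): the triangle $\Delta$ can leave $U$ only in its shaded corners.}
\label{fig:proof}
\end{figure}

\begin{proof}[Proof of Proposition \ref{prop:triangle}]
Of tightness we retain only that
\begin{equation}\label{eq:tight}
\text{$U$ contains no translate of $P(t,h+\eps)$ with $\eps>0$ and $|t|\le\eps$.}
\end{equation}
Both \eqref{eq:tight} and the conclusion are unaffected by translations and by reflections in horizontal or vertical lines. Prolong $P(0,h)$ to the left and to the right as far as possible within $U$. After a translation we obtain a rectangle
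\[
R=(0,\ell)\times(0,h)\subset U,\qquad 3\le\ell<\infty,
\]
which cannot be prolonged at either end. Given an open interval $I\subset(0,\ell)$, say that the top of $R$ is \emph{free over $I$} if $I\times(0,h+\eps)\subset U$ for some $\eps>0$. Likewise, the bottom is \emph{free over $I$} if $I\times(-\eps,h)\subset U$ for some $\eps>0$. Put $b:=\min\{\ell,4\}$.

\medskip
\noindent\textbf{Step 1:} \emph{up to a reflection, neither the top nor the bottom is free over $(1,b)$.}

By \eqref{eq:tight} with $t=0$, neither side is free over an interval of length $3$. This settles the case $\ell\ge4$. Let $\ell<4$, and suppose that the assertion fails both for $U$ and for its image under $x\mapsto\ell-x$. Then one side is free over $(1,\ell)$ and one side is free over $(0,\ell-1)$. These two sides are different, since the intervals cover $(0,\ell)$. Reflecting in the line $y=h/2$ if necessary, we may assume that the top is free over $(1,3)$ and the bottom is free over $(0,2)$. Consider
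\[
\{(x,y)\ :\ 0<x<3,\quad \eps(x-2)<y<h+\eps(x-1)\}
\]
(see Figure \ref{fig:proof}). Its points with $y\ge h$ have $x>1$, and its points with $y\le0$ have $x<2$. So for small $\eps>0$ it lies in $U$. But it is a translate of $P(\eps,h+\eps)$, contrary to \eqref{eq:tight}.

\medskip
\noindent\textbf{Step 2:} \emph{construction of the triangle.}

Since $R$ cannot be prolonged to the left, there is a point $z=(x_z,y_z)\notin U$ with
\[
-\delta<x_z\le0,\qquad 0<y_z<h.
\]
Put $d:=\min\{y_z,h-y_z\}\in(0,h/2]$. By Step 1 there are points $p,q\notin U$ with
\[
1<x_p,x_q<b,\qquad h\le y_p<h+\delta d,\qquad -\delta d<y_q\le0 .
\]
The triangle $\Delta$ with vertices $z,p,q$ lies in an axis-parallel rectangle of width $4+\delta$ and height $(1+\delta)h$. The horizontal segment from $z$ to the side $pq$ has length at least $1$, and $y_p-y_q\ge h$. Hence $A(\Delta)\ge h/2$.

Let $(x,y)=\lambda_zz+\lambda_pp+\lambda_qq$ be a point of $\Delta\setminus U$, written in barycentric coordinates. It is not in $R$, and $x<b\le\ell$. So $x\le0$, or $y\ge h$, or $y\le0$. In these three cases we have, respectively,
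\[
0\ge x\ge(1-\lambda_z)-\delta,\qquad
0\ge h-y\ge(1-\lambda_p)d-\delta d,\qquad
0\ge y\ge(1-\lambda_q)d-\delta d .
\]
In each case one barycentric coordinate is at least $1-\delta$. Lemma \ref{lem:corners} now provides the required triangle inside $\Delta$.
\end{proof}

\section{Proof of Lemma \ref{lem:corners}}\label{sec:lemma}

\begin{proof}
For $i=1,2,3$, let $C_i$ be the set of points of $\Delta\setminus U$ whose $i$-th barycentric coordinate is at least $1-\delta$. These sets are compact, they cover $\Delta\setminus U$, and $C_i$ contains the $i$-th vertex of $\Delta$. Choose $w_i\in C_i$ so that the triangle $\T$ with vertices $w_1,w_2,w_3$ has the least possible area.

We have $A(\T)=|\det M|\,A(\Delta)$, where the $i$-th row of $M$ lists the barycentric coordinates of $w_i$. By Gershgorin's theorem, each eigenvalue of $M$ lies, for some $i$, within distance $\sum_{j\ne i}|M_{ij}|\le\delta$ of $M_{ii}\ge1-\delta$. Hence $A(\T)\ge(1-2\delta)^3A(\Delta)>0$.

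Suppose that a point $w\in\T\setminus U$ is not a vertex of $\T$. As $\T\subset\Delta$, we have $w\in C_i$ for some $i$. Replacing $w_i$ by $w$ gives a triangle of smaller area, a contradiction. So every point of $\T$ other than its vertices lies in $U$. The vertices are then limits of points of $U$ and do not belong to $U$, so they lie on $\partial U$. Thus $\T$ is inscribed in $U$.
\end{proof}

\begin{thebibliography}{9}

\bibitem{bruckner}
{\sc A.~Bruckner}, {\em A note on convex polygons inscribed in open sets}, Math. Mag., 37 (1964), pp.~250--251.

\bibitem{choi}
{\sc Y.~Choi, S.~Lee, and H.-K.~Ahn}, {\em Maximum-area rectangles in a simple polygon}, arXiv:1910.08686 (2019).

\bibitem{rainbow}
{\sc D.~Flores-Pe\~naloza, M.~Kano, L.~Mart\'inez-Sandoval, D.~Orden, J.~Tejel, C.~D.~T\'oth, J.~Urrutia, and B.~Vogtenhuber}, {\em Rainbow polygons for colored point sets in the plane}, arXiv:2007.10139 (2020).

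\bibitem{meyerson}
{\sc M.~D.~Meyerson}, {\em Equilateral triangles and continuous curves}, Fund. Math., 110 (1980), pp.~1--9.

\bibitem{violo}
{\sc I.~Y.~Violo}, {\em Fat triangles inscribed in arbitrary planar domains}, arXiv:2306.07571 (2023).

\end{thebibliography}
\end{document}
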